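\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\sd{\Sigma\Delta}
\def\op{{2\to 2}}

\begin{document}

\title{A Short Proof of the Sigma-Delta Recovery Guarantee\\ for Partial Random Circulant Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feng, Krahmer, and Saab on stable and robust recovery from Sigma-Delta quantized samples of a random convolution. The measurement matrix, the quantizer, and the decoder are the same as in that theorem. The original proof handles the random sample positions with a version of McDiarmid's inequality, a coupling, and a chaining argument. We instead average the measurements over short blocks, after which it suffices to count how often two positions in one block differ by a given amount. The argument also works under a weaker hypothesis, which doubles the exponent of the error decay and brings it to the value known for matrices with independent subgaussian entries.
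\end{abstract}

\section{Introduction}

The goal of compressed sensing \cite{CRT06,Donoho06} is to recover a nearly sparse vector $x\in\R^N$ from measurements
\[
y=Ax+e,
\]
where $A$ has $m\le N$ rows and $e$ is noise. In a digital system the decoder sees only a quantized version $q$ of $y$, with entries in a finite alphabet. If $q$ is produced by a Sigma-Delta ($\sd$) scheme and $A$ has independent subgaussian entries, then the error caused by quantization can be made polynomially small in $m$ without enlarging the alphabet \cite{GLPSY13,SWY18}.

Feng, Krahmer, and Saab \cite[Theorem 5]{FKS17} proved a result of this type for partial random circulant matrices, which model subsampled convolutions. Such a matrix has two sources of randomness, the filter and the sample positions. The filter can be handled as in the unquantized theory \cite{KMR14}. The positions cause the real difficulty: a $\sd$ quantizer preserves only the slowly varying part of its input, so one must show that this part retains enough energy for every sparse signal. Four of the five lemmas in \cite{FKS17} are devoted to this point.

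\subsection{Contributions}
We prove the theorem of \cite{FKS17} by a shorter route, which rests on two observations.
\begin{itemize}
\item The slowly varying part can be measured by weighted averages over disjoint blocks of measurements, rather than by singular vectors of a difference matrix. The averages occur only in the analysis, so the decoder does not change.
\item For such averages, the effect of the sample positions is bounded, for all signals at once, by the largest number of pairs within blocks whose positions have the same difference. Markov's inequality controls this number (Lemma~\ref{lem:count}).
\end{itemize}
We use no lemma from \cite{FKS17}, and we need neither the recovery theorem of \cite{SWY18} nor the singular value estimates behind it. What we quote is the chaos bound and the covering estimate of \cite{KMR14}, and the standard $\ell_1$ error bound under the restricted isometry property. These belong to the unquantized theory, and the original proof depends on all three as well.

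Our version, Theorem~\ref{main}, is also stronger. For a scheme of order $r$, sparsity $s$, and a fixed failure probability, it gives a quantization error of order $(m/s)^{-(r-1/2)}$ up to logarithmic factors. The hypothesis of \cite{FKS17} allows only $(m/s)^{-(r-1/2)/2}$.

\section{Background and notation}

\subsection{Notation and basic definitions}
Let $[N]=\{1,\dots,N\}$. Indices of vectors in $\R^N$, and differences of such indices, are read modulo $N$. A vector is $s$-sparse if it has at most $s$ nonzero entries, and $\sigma_s(x)$ is the $\ell_1$ distance from $x$ to the $s$-sparse vectors. We write $T_s$ for the set of $s$-sparse $x\in\R^N$ with $\|x\|_2\le1$; these satisfy $\|x\|_1\le\sqrt s$. A matrix $\Psi$ has the \emph{restricted isometry property} (RIP) of order $s$ with constant $\beta$ if
\[
\sup_{x\in T_s}\big|\|\Psi x\|_2^2-\|x\|_2^2\big|\le\beta .
\]
The unnormalized discrete Fourier matrix is denoted by $F$, and $\mathcal N(T,\|\cdot\|,\theta)$ is the least number of balls of radius $\theta$, centered in $T$, that cover $T$. Logarithms are natural, and $\lesssim$ hides an absolute constant.

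\subsection{Partial random circulant matrices}
For $\xi\in\R^N$ let $C_\xi=(\xi_{j-i+1})_{i,j\in[N]}$. We call a random variable $X$ \emph{$L$-subgaussian} if $\P(|X|>t)\le\exp(1-t^2/L^2)$ for all $t>0$.

\begin{definition}\label{def:A}
Let $\xi\in\R^N$ have independent $L$-subgaussian entries of mean $0$ and variance $1$. Independently of $\xi$, draw $\Omega_1,\dots,\Omega_m$ uniformly from $[N]$ without replacement, and let $R_\Omega z=(z_{\Omega_p})_{p=1}^m$. We call $A=R_\Omega C_\xi$ a \emph{partial random circulant matrix}.
\end{definition}

The roles of filter and signal can be exchanged: $C_\xi x=H_x\xi$, where $H_x=(x_{i+j-1})_{i,j\in[N]}$. The matrix $H_x$ is a row permutation of $C_x$, which the Fourier transform diagonalizes. Hence
\begin{equation}\label{eq:Hnorm}
\|H_x\|_\op=\|Fx\|_\infty\le\|x\|_1 .
\end{equation}
Rows $i$ and $i'$ of $H_x$ have inner product $\rho_x(i-i')$, where $\rho_x(t)=\sum_j x_jx_{j+t}$ is the autocorrelation of $x$. Clearly
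\begin{equation}\label{eq:auto}
\rho_x(0)=\|x\|_2^2,\qquad \sum_{t\in[N]}|\rho_x(t)|\le\|x\|_1^2 .
\end{equation}

\subsection{Quantization}\label{sec:quant}
Let $D$ be the $m\times m$ difference matrix, $(Du)_p=u_p-u_{p-1}$ with $u_0=0$. We use only one property of a \emph{stable $r$th order $\sd$ quantizer} $Q^r_{\sd}$. It has a stability constant $\gamma$, independent of $m$, such that for $\|y\|_\infty\le1$ the output $q=Q^r_{\sd}(y)$ satisfies
\begin{equation}\label{eq:stable}
y-q=D^ru\qquad\text{with}\qquad\|u\|_\infty\le\gamma .
\end{equation}
Such quantizers exist for every $r\ge1$, even for the alphabet $\{\pm1\}$ \cite{DD03,G03,DGK11}. For an alphabet of step size $\delta$, the greedy scheme has $\gamma=\delta/2$ and the coarse schemes have $\gamma=(cr)^r\delta$; see \cite[Section 2.1]{SWY18}. We state our bound in terms of $\gamma$, whereas \cite{FKS17,SWY18} write $\delta$ and absorb the ratio $\gamma/\delta$ into a constant.

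\subsection{Probabilistic tools}
We need the chaos bound of Krahmer, Mendelson, and Rauhut, with the $\gamma_2$ functional bounded by the entropy integral as in \cite[Section 2.1]{KMR14}.

\begin{thm}[{\cite[Theorem 3.1]{KMR14}}]\label{chaos}
Let $\xi$ be as in Definition~\ref{def:A}. For a bounded set $\mathcal M$ of matrices with $N$ columns, put
\begin{gather*}
d_F=\sup_{M\in\mathcal M}\|M\|_F,\qquad d_\op=\sup_{M\in\mathcal M}\|M\|_\op,\qquad
J=\int_0^{d_\op}\sqrt{\log\mathcal N(\mathcal M,\|\cdot\|_\op,\theta)}\,d\theta,\\
E=J(J+d_F)+d_Fd_\op,\qquad V=d_\op(J+d_F),\qquad U=d_\op^2 .
\end{gather*}
There are $c_1,c_2>0$, depending only on $L$, such that for all $t>0$,
\[
\P\Big(\sup_{M\in\mathcal M}\big|\|M\xi\|_2^2-\|M\|_F^2\big|\ge c_1E+t\Big)\le2\exp\big(-c_2\min\{t^2/V^2,\ t/U\}\big).
\]
\end{thm}

We also need the covering estimate from \cite[proof of Theorem 4.1]{KMR14}: for $2\le s\le N$,
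\begin{equation}\label{eq:entropy}
\int_0^{\sqrt s}\sqrt{\log\mathcal N(T_s,\|F\cdot\|_\infty,\theta)}\,d\theta\lesssim\sqrt s\,\log s\,\log N .
\end{equation}
It is obtained by integrating the volumetric bound $\log\mathcal N\le s\log(3N\sqrt s/\theta)$ over $\theta\le1$ and Maurey's bound $\log\mathcal N\lesssim s\theta^{-2}\log^2N$ over $1\le\theta\le\sqrt s$.

\section{Related work}

\subsection{$\sd$ quantization of finite-frame expansions}
The analysis of $\sd$ schemes for finite frames began in \cite{BPY06}. In view of \eqref{eq:stable}, one wants to process $q$ by a matrix $W$ for which $WD^r$ is small while $WA$ is well conditioned. The Sobolev duals of \cite{BLPY10} follow this principle. Chou and G\"unt\"urk \cite{CG16} applied it to another family of noise-shaping quantizers with a block diagonal $W$, which they call a condensation. Our $W$ is also block diagonal, and its blocks are the classical $\mathrm{sinc}^{r+1}$ decimation filters \cite{Candy86}.

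\subsection{$\sd$ quantization of compressed sensing measurements}
The first results in this setting \cite{GLPSY13,KSY14} concerned exactly sparse signals and matrices with independent entries, and \cite{FK14} recast them in terms of the RIP. Saab, Wang, and Y{\i}lmaz \cite{SWY18} treated general signals and noise with $\|e\|_\infty\le\epsilon$, using the decoder
\begin{equation}\label{eq:opt}
(\hat x,\hat e)\in\operatorname*{arg\,min}_{(z,\nu)}\|z\|_1\quad\text{subject to}\quad
\|D^{-r}(Az+\nu-q)\|_2\le\gamma\sqrt m,\quad\|\nu\|_2\le\epsilon\sqrt m .
\end{equation}
They reduce its analysis to the RIP of $\ell^{-1/2}\Pi_\ell A$, where the rows of $\Pi_\ell$ are the $\ell$ leading right singular vectors of $D^{-r}$. We follow their feasibility argument, with $W$ in place of $\Pi_\ell$. It ends with the following standard fact.

\begin{thm}[{\cite[Theorems 4.25 and 6.13]{FR13}}]\label{thm:l1}
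If $\Psi$ has the RIP of order $2s$ with constant $1/2$, then all $x,z\in\R^N$ with $\|z\|_1\le\|x\|_1$ satisfy
\[
\|z-x\|_2\lesssim\|\Psi(z-x)\|_2+\frac{\sigma_s(x)}{\sqrt s}.
\]
\end{thm}

Turning to structured matrices, Wang \cite{Wang18} showed that feeding Fourier samples to the quantizer in random order supplies the necessary low-frequency energy. Feng, Krahmer, and Saab \cite{FKS17} established the RIP of $\ell^{-1/2}\Pi_\ell A$ for the matrices of Definition~\ref{def:A}. They condition on $\Omega$ and apply Theorem~\ref{chaos}, and we keep this step. To control the conditional mean, they estimate its expectation, prove a bounded difference inequality on the Fourier side, deduce subgaussian increments by a coupling and a martingale inequality, and then chain a second time (their Lemmas 1 and 3--5). Lemma~\ref{lem:count} below takes the place of these steps. We neither use nor reprove their statement about $\Pi_\ell A$.

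The closest later work is that of Huynh and Saab \cite{HS20}, and we take from it the idea of proving the RIP for a block condensation of a structured matrix. They obtain polynomial error decay for partial circulant and bounded orthonormal ensembles. However, they multiply the rows by additional independent random signs and build the condensation into the decoder, so their result does not contain that of \cite{FKS17}. The signs make the cross terms within a block vanish in expectation. No such signs are available here, and we bound the cross terms by counting. Our filter also has one more factor than theirs, because \eqref{eq:opt} constrains the state only in $\ell_2$. The passage from an entrywise bound to a bound on sparse vectors is the usual coherence argument, applied to Toeplitz matrices in \cite{HBRN10}. For memoryless one-bit quantization of circulant measurements, see \cite{DJR17,DM23}.

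\section{Main results}

\begin{thm}\label{main}
Let $A$ be as in Definition~\ref{def:A}, and let $Q^r_{\sd}$ be a stable $r$th order $\sd$ quantizer with stability constant $\gamma$. Let $2\le s\le N$ and $\eta\ge1$, and let $\ell$ be a real number with
\begin{equation}\label{eq:hyp}
N\ge m\ge\ell\ge Cs\,(\log^2s\,\log^2N+\eta).
\end{equation}
Then, with probability greater than $1-e^{-\eta}$, the matrix $A$ has the following property. Whenever $\|Ax\|_\infty\le\mu<1$ and $\|e\|_\infty\le\epsilon<1-\mu$, every solution $\hat x$ of \eqref{eq:opt} with $q=Q^r_{\sd}(Ax+e)$ satisfies
\begin{equation}\label{eq:bound}
\|\hat x-x\|_2\le C_1\Big(\frac m\ell\Big)^{-r+1/2}\gamma+C_2\frac{\sigma_k(x)}{\sqrt k}+C_3\sqrt{\frac m\ell}\,\epsilon
\qquad\text{for all }k\in[s].
\end{equation}
The constants $C\ge1$ and $C_1,C_2,C_3$ depend only on $r$ and $L$.
\end{thm}

This contains \cite[Theorem 5]{FKS17}. There one has $\ell=m(s/m)^\alpha$ with $\alpha\in[0,1/2)$, the integer $s\ge2k$ is the order of the RIP, and the hypothesis reads $m\le N$ and $(m/s)^{1-2\alpha}\ge C'\eta\Lambda$, where $\Lambda=\log^2s\log^2N$. Since $\Lambda>1/5$ and $\eta\ge1$, we have $6\eta\Lambda\ge\Lambda+\eta$. So for $C'=6C$ that hypothesis gives $m\ge s$, hence $\ell\le m$, and
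\[
\ell/s=(m/s)^{1-\alpha}\ge(m/s)^{1-2\alpha}\ge C(\Lambda+\eta),
\]
which is \eqref{eq:hyp}.

The proof uses one auxiliary matrix. Let $b,n$ be positive integers, put $\lambda=(r+1)b$, and assume $2n\lambda\le m$. Split $[n\lambda]$ into the \emph{blocks} $B_j=\{(j-1)\lambda+1,\dots,j\lambda\}$, $j\in[n]$. Lemma~\ref{lem:W} below gives a deterministic matrix $W\in\R^{n\times m}$ such that
\begin{itemize}
\item[(W1)] row $j$ of $W$ is a unit vector supported in $B_j$, with entries of modulus at most $(r+1)/\sqrt\lambda$;
\item[(W2)] $\|WD^r\|_\op\le2^r\sqrt{r+1}\;b^{-r}$.
\end{itemize}
By (W1) the rows of $W$ are orthonormal, so $\|W\|_\op=1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $C=64(r+1)C_0$, with $C_0$ from Proposition~\ref{prop:rip} below. Choose $b=\lceil m/\ell\rceil$ and $n=\lfloor m/(2\lambda)\rfloor$. Since $b\le2m/\ell$, we have $m/(2\lambda)\ge\ell/(4(r+1))\ge1$, and so $n\ge\ell/(8(r+1))$. By \eqref{eq:hyp} and $\log(2s)\le2\log s$, Proposition~\ref{prop:rip} applies with $2s$ in place of $s$. Thus, with probability greater than $1-e^{-\eta}$, the matrix $\Psi=n^{-1/2}WA$ has the RIP of order $2s$ with constant $1/2$. Assume that it does.

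By \eqref{eq:stable}, the pair $(x,e)$ is feasible in \eqref{eq:opt}, so $\|\hat x\|_1\le\|x\|_1$. The vectors $u=D^{-r}(Ax+e-q)$ and $\hat u=D^{-r}(A\hat x+\hat e-q)$ have Euclidean norm at most $\gamma\sqrt m$, while $e$ and $\hat e$ have Euclidean norm at most $\epsilon\sqrt m$. From
\[
A(\hat x-x)=D^r(\hat u-u)-(\hat e-e)
\]
and (W2) we get
\[
\|\Psi(\hat x-x)\|_2\le2\sqrt{\frac mn}\,\Big(2^r\sqrt{r+1}\;b^{-r}\gamma+\epsilon\Big).
\]
Insert $b\ge m/\ell$ and $m/n\le8(r+1)m/\ell$, and apply Theorem~\ref{thm:l1}. This gives \eqref{eq:bound}, because $\sigma_s(x)/\sqrt s\le\sigma_k(x)/\sqrt k$ for $k\le s$.
\end{proof}

\begin{prop}\label{prop:rip}
There is $C_0\ge1$, depending only on $r$ and $L$, with the following property. Let $2\le s\le N$, $\eta\ge1$, and $2n\lambda\le m$, and let $W$ satisfy (W1). If $n\ge C_0s(\log^2s\log^2N+\eta)$, then with probability greater than $1-e^{-\eta}$ the matrix $n^{-1/2}WA$ has the RIP of order $s$ with constant $1/2$.
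\end{prop}

\begin{proof}
Write $n^{-1/2}WAx=M_x\xi$, where $M_x=n^{-1/2}WR_\Omega H_x$. By Lemma~\ref{lem:count} below, with probability greater than $1-\frac12e^{-\eta}$ the positions $\Omega$ are such that
\begin{equation}\label{eq:mean}
\sup_{x\in T_s}\big|\|M_x\|_F^2-\|x\|_2^2\big|\le6(r+1)^2\big(\eta+\log(2N)\big)\frac sn\le\frac14,
\end{equation}
where the last step holds for large $C_0$.

Fix such an $\Omega$, and apply Theorem~\ref{chaos} to $\mathcal M=\{M_x:x\in T_s\}$. By \eqref{eq:mean}, $d_F\le2$. The map $x\mapsto M_x$ is linear, and $\|M_x\|_\op\le n^{-1/2}\|Fx\|_\infty$ by \eqref{eq:Hnorm}, since $W$ and $R_\Omega$ have norm one. With $\kappa=C_0^{-1/2}$, the bounds \eqref{eq:Hnorm} and \eqref{eq:entropy} therefore give
\[
d_\op\le\sqrt{s/n}\le\kappa/\sqrt\eta,\qquad J\lesssim\sqrt{s/n}\,\log s\log N\le\kappa .
\]
Hence $E\lesssim\kappa$, $V^2\lesssim\kappa^2/\eta$, and $U\le\kappa^2/\eta$. Taking $t=1/8$ and $C_0$ large, we find that
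\[
\sup_{x\in T_s}\big|\|M_x\xi\|_2^2-\|M_x\|_F^2\big|\le\frac14
\]
fails with conditional probability at most $2e^{-3\eta}\le\frac12e^{-\eta}$. Adding this inequality to \eqref{eq:mean} completes the proof.
\end{proof}

The next lemma is the only place where the randomness of $\Omega$ is used.

\begin{lem}\label{lem:count}
Let $2n\lambda\le m\le N$ and $\eta\ge1$, let $W$ satisfy (W1), and put $\tau=\eta+\log(2N)$. With probability greater than $1-\frac12e^{-\eta}$,
\[
\big|\|WR_\Omega H_x\|_F^2-n\|x\|_2^2\big|\le6(r+1)^2\,\tau\,\|x\|_1^2\qquad\text{for all }x\in\R^N .
\]
\end{lem}

\begin{proof}
For $t\in[N]$, let $K_t$ be the number of pairs $p'<p$ that lie in a common block and satisfy $\Omega_p-\Omega_{p'}\equiv t\pmod N$. Expanding the square gives
\[
\|WR_\Omega H_x\|_F^2=\sum_{p,p'\in[m]}(W^*W)_{p,p'}\,\rho_x(\Omega_p-\Omega_{p'}).
\]
The terms with $p=p'$ add up to $n\|x\|_2^2$. By (W1), the entry $(W^*W)_{p,p'}$ vanishes unless $p$ and $p'$ share a block, and its modulus is at most $(r+1)^2/\lambda$. So by \eqref{eq:auto},
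\begin{equation}\label{eq:cross}
\big|\|WR_\Omega H_x\|_F^2-n\|x\|_2^2\big|
\le\frac{2(r+1)^2}\lambda\sum_{t\in[N]}K_t\,|\rho_x(t)|
\le\frac{2(r+1)^2}\lambda\,\|x\|_1^2\,\max_tK_t .
\end{equation}

Fix $t$. For $p\le n\lambda$, let $I_p$ be the indicator of the event that $\Omega_p\equiv\Omega_{p'}+t$ for some earlier $p'$ in the block of $p$. The positions are distinct, so there is at most one such $p'$, and $K_t=\sum_pI_p$. Given $\Omega_1,\dots,\Omega_{p-1}$, the position $\Omega_p$ is uniform on $N-p+1\ge n\lambda$ values, and fewer than $\lambda$ of these make $I_p=1$. Thus $\E[2^{I_p}\mid\Omega_1,\dots,\Omega_{p-1}]\le1+1/n$, and by iteration
\[
\E\,2^{K_t}\le(1+1/n)^{n\lambda}\le e^\lambda .
\]
Since $8>e^2$ and $\lambda,\tau\ge1$, Markov's inequality yields
\[
\P(K_t\ge3\lambda\tau)<e^{\lambda-2\lambda\tau}\le e^{-\tau}=\frac{e^{-\eta}}{2N}.
\]
Take a union bound over $t\in[N]$ and substitute in \eqref{eq:cross}.
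\end{proof}

Finally, we construct $W$.

\begin{lem}\label{lem:W}
If $\lambda=(r+1)b$ and $n\lambda\le m$, then some $W\in\R^{n\times m}$ satisfies (W1) and (W2).
\end{lem}

\begin{proof}
Identify a row vector $a\in\R^m$ with the polynomial $\sum_pa_pz^{m-p}$. Then $a\mapsto aD$ is multiplication by $1-z$ modulo $z^m$, and the vectors supported in $B_j$ are the polynomials $z^{m-j\lambda}f(z)$ with $\deg f<\lambda$.

Let $g(z)=1+z+\dots+z^{b-1}$, and let $v$ be the coefficient vector of $g^{r+1}$, a polynomial of degree less than $\lambda$. Define row $j$ of $W$ to be
\[
z^{m-j\lambda}g(z)^{r+1}/\|v\|_2 .
\]
The entries of $v$ are nonnegative and sum to $b^{r+1}$, so $\|v\|_2\ge b^{r+1}/\sqrt\lambda$. Each entry is a partial sum of the coefficients of $g^r$, and is therefore at most $b^r$. Hence the entries of $W$ are at most $\sqrt\lambda/b=(r+1)/\sqrt\lambda$, which proves (W1).

The polynomial $(1-z)^rg(z)^{r+1}=(1-z^b)^rg(z)$ has degree $\lambda-1$, and by the triangle inequality its coefficient vector has Euclidean norm at most $2^r\sqrt b$. So row $j$ of $WD^r$ is still supported in $B_j$, and its norm is at most $2^r\sqrt b/\|v\|_2\le2^r\sqrt{r+1}\,b^{-r}$. As the blocks are disjoint, (W2) follows.
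\end{proof}

\begin{rem}
Only the order of the samples has to be random. If $\Omega$ is a uniformly random ordering of any fixed set of $m$ rows, then in Lemma~\ref{lem:count} the position $\Omega_p$ is conditionally uniform on $m-p+1\ge n\lambda$ values, and Theorem~\ref{main} holds with the same proof. The random order cannot be dropped from the lemma. For $\Omega_p=p$ and $x=(1,-1,0,\dots,0)/\sqrt2$, one has $\|WR_\Omega H_x\|_F^2=\frac12\|WD\|_F^2\le(r+1)^2n/(2b^2)$, which is far below $n$ when $b$ is large.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BPY06} J.~J. Benedetto, A.~M. Powell, and \"O.~Y{\i}lmaz. Sigma-Delta ($\sd$) quantization and finite frames. \emph{IEEE Trans. Inform. Theory}, 52:1990--2005, 2006.

\bibitem{BLPY10} J.~Blum, M.~Lammers, A.~M. Powell, and \"O.~Y{\i}lmaz. Sobolev duals in frame theory and Sigma-Delta quantization. \emph{J. Fourier Anal. Appl.}, 16:365--381, 2010.

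\bibitem{CRT06} E.~J. Cand\`es, J.~Romberg, and T.~Tao. Stable signal recovery from incomplete and inaccurate measurements. \emph{Comm. Pure Appl. Math.}, 59:1207--1223, 2006.

\bibitem{Candy86} J.~C. Candy. Decimation for sigma delta modulation. \emph{IEEE Trans. Commun.}, 34:72--76, 1986.

\bibitem{CG16} E.~Chou and C.~S. G\"unt\"urk. Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements. \emph{Constr. Approx.}, 44:1--22, 2016.

\bibitem{DD03} I.~Daubechies and R.~DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. \emph{Ann. of Math.}, 158:679--710, 2003.

\bibitem{DGK11} P.~Deift, C.~S. G\"unt\"urk, and F.~Krahmer. An optimal family of exponentially accurate one-bit Sigma-Delta quantization schemes. \emph{Comm. Pure Appl. Math.}, 64:883--919, 2011.

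\bibitem{DJR17} S.~Dirksen, H.~C. Jung, and H.~Rauhut. One-bit compressed sensing with partial Gaussian circulant matrices. arXiv:1710.03287, 2017.

\bibitem{DM23} S.~Dirksen and S.~Mendelson. Robust one-bit compressed sensing with partial circulant matrices. \emph{Ann. Appl. Probab.}, 33:1874--1903, 2023.

\bibitem{Donoho06} D.~L. Donoho. Compressed sensing. \emph{IEEE Trans. Inform. Theory}, 52:1289--1306, 2006.

\bibitem{FK14} J.-M. Feng and F.~Krahmer. An RIP-based approach to $\sd$ quantization for compressed sensing. \emph{IEEE Signal Process. Lett.}, 21:1351--1355, 2014.

\bibitem{FKS17} J.-M. Feng, F.~Krahmer, and R.~Saab. Quantized compressed sensing for partial random circulant matrices. arXiv:1702.04711, 2017. Journal version: Quantized compressed sensing for random circulant matrices, \emph{Appl. Comput. Harmon. Anal.}, 47:1014--1032, 2019. Statement numbers refer to the arXiv version.

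\bibitem{FR13} S.~Foucart and H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.

\bibitem{G03} C.~S. G\"unt\"urk. One-bit sigma-delta quantization with exponential accuracy. \emph{Comm. Pure Appl. Math.}, 56:1608--1630, 2003.

\bibitem{GLPSY13} C.~S. G\"unt\"urk, M.~Lammers, A.~M. Powell, R.~Saab, and \"O.~Y{\i}lmaz. Sobolev duals for random frames and $\sd$ quantization of compressed sensing measurements. \emph{Found. Comput. Math.}, 13:1--36, 2013.

\bibitem{HBRN10} J.~Haupt, W.~U. Bajwa, G.~Raz, and R.~Nowak. Toeplitz compressed sensing matrices with applications to sparse channel estimation. \emph{IEEE Trans. Inform. Theory}, 56:5862--5875, 2010.

\bibitem{HS20} T.~Huynh and R.~Saab. Fast binary embeddings and quantized compressed sensing with structured matrices. \emph{Comm. Pure Appl. Math.}, 73:110--149, 2020. arXiv:1801.08639.

\bibitem{KMR14} F.~Krahmer, S.~Mendelson, and H.~Rauhut. Suprema of chaos processes and the restricted isometry property. \emph{Comm. Pure Appl. Math.}, 67:1877--1904, 2014. arXiv:1207.0235.

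\bibitem{KSY14} F.~Krahmer, R.~Saab, and \"O.~Y{\i}lmaz. Sigma-Delta quantization of sub-Gaussian frame expansions and its application to compressed sensing. \emph{Inf. Inference}, 3:40--58, 2014.

\bibitem{SWY18} R.~Saab, R.~Wang, and \"O.~Y{\i}lmaz. Quantization of compressive samples with stable and robust recovery. \emph{Appl. Comput. Harmon. Anal.}, 44:123--143, 2018. arXiv:1504.00087.

\bibitem{Wang18} R.~Wang. Sigma Delta quantization with harmonic frames and partial Fourier ensembles. \emph{J. Fourier Anal. Appl.}, 24:1460--1490, 2018. arXiv:1511.05671.

\end{thebibliography}

\end{document}
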